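\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[textheight=25cm,textwidth=16cm]{geometry}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{claim}{Claim}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\Z}{\mathbb{Z}}

\title{Nilpotent boolean dynamics on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Over three letters, every signed digraph on $n$ vertices is the interaction graph of a system that converges to a unique fixed point within $\lfloor\log_2 n\rfloor+2$ steps. Gadouleau and Richard, who proved this, asked which digraphs allow such a convergence over two letters, and whether a linear number of steps is then always enough. We show that it is not. For signed digraphs, the worst case is $2^{\Theta(n)}$. For unsigned digraphs, we characterize those on which some unate network converges to a unique fixed point, and we recognize them in polynomial time. They include all strongly connected digraphs with more than $n+\log_2 n$ arcs. On these digraphs $n^2/2+10n$ steps are enough, and $n^2/2-9n$ steps may be needed even if arbitrary boolean networks are allowed.
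\end{abstract}

\section{Introduction}

A {\em finite dynamical system} with $n$ components is a map $f=(f_1,\dots,f_n)$ from $A^n$ to itself, where the alphabet $A$ is a finite interval of integers. With $A=\{0,1\}$ one obtains the {\em boolean networks}, a standard model for neural and gene networks \cite{MP43,K69,T73}. The {\em interaction graph} of $f$ has an arc from $u$ to $v$ when $f_v$ depends on $x_u$, and the sign of this arc records whether the dependence is increasing, decreasing or neither.

\medskip
The simplest thing a system can do is to forget its initial state. We call $f$ {\em nilpotent} if some iterate $f^k$ is constant, and the least such $k$ is its {\em class}. Robert \cite{R86} showed that an acyclic interaction graph forces nilpotency, with class at most $n$. Gadouleau and Richard \cite{GR16} asked which interaction graphs can prevent nilpotency, or slow it down. Their main theorem covers all the alphabets but the smallest one: every signed digraph on $n$ vertices admits a nilpotent function of class at most $\lfloor\log_2 n\rfloor+2$ over three letters, and this is optimal. Over four letters, class $2$ is enough.

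\medskip
Over two letters they gave sufficient conditions for unsigned digraphs. For instance, a primitive spanning strict subgraph gives class at most $n^2-2n+3$, and a loop in a strong digraph with $n\geq 2$ gives class at most $2n-1$. They left two problems. Which digraphs admit a boolean nilpotent function? When there is one, is there one of class $O(n)$? The survey \cite[Problems 7 and 8]{G20} asks in addition for a polynomial algorithm and for the worst possible class. Richard \cite{R19} stated the question of the linear bound for signed digraphs, and proved such a bound when the alphabet of a vertex may grow with its out-degree. Recently, Bridoux, Gadouleau, Kutner and Richard \cite{BGKR26} studied the weaker property of having a unique fixed point. It can be realized on a strong digraph if and only if this digraph is not a cycle, and it is NEXPTIME-complete to decide whether it can be realized on an arbitrary digraph. To our knowledge, both problems on nilpotency have remained open.

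\medskip
Section~\ref{sec:signed} extends the main theorem of \cite{GR16} to the missing alphabet. We construct signed digraphs which admit boolean nilpotent functions, but none of class less than $2^{\lfloor n/3\rfloor-2}$. Hence, with four, three and two letters, the worst case is respectively $2$, $\lfloor\log_2 n\rfloor+2$ and $2^{\Theta(n)}$.

\medskip
Section~\ref{sec:unsigned} deals with unsigned digraphs. The loop number of a strong digraph is the greatest common divisor of its cycle lengths. We call a strong digraph {\em redundant} if it has two distinct strong subgraphs, one inside the other, with the same loop number. This can be tested in polynomial time, and it holds as soon as there are more than $n+\log_2 n$ arcs. We prove that a digraph admits a nilpotent {\em unate} function (one that is increasing or decreasing along each arc) if and only if all its non-trivial initial strong components are redundant. It then admits one of class at most $n^2/2+10n$. We also give redundant digraphs on which every boolean nilpotent function, unate or not, has class more than $n^2/2-9n$. So the linear bound fails for unsigned digraphs too, and our upper bound is optimal up to its linear term.

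\medskip
One case is not settled: we do not know whether a non-unate function can be nilpotent on a strong digraph which is not redundant. We exclude this for affine functions, and for all functions on two families of digraphs.

\section{Preliminaries}

Digraphs may have loops but no parallel arcs; see \cite{BG08} for the basic notions. As in \cite{GR16}, we write $G(v)$ for the set of in-neighbors of $v$ in $G$, and {\em strong} for strongly connected. A digraph is {\em trivial} if it has one vertex and no arc. A strong component is {\em initial} if no arc enters it.

\medskip
A {\em boolean function} on $V$ is a map $f:\{0,1\}^V\to\{0,1\}^V$. Its {\em signed interaction graph} has an arc $(u,v)$ whenever $f_v$ depends on $x_u$. This arc is {\em positive} if $f_v$ is non-decreasing in $x_u$, {\em negative} if it is non-increasing, and {\em null} otherwise. If $G$ is this signed digraph, or the underlying unsigned digraph, then $f$ is a {\em $G$-function} and $G$ {\em admits} $f$. We say that $f$ is {\em unate} if there is no null arc, and that $f$ is an {\em and-net} if each $f_v$ is constant or a conjunction of literals. We denote by $e_I$ the configuration with support $I$, and we set $e_u=e_{\{u\}}$. Once an initial configuration $x$ is chosen, a vertex $v$ is {\em on} at time $t\geq 0$ if $f^t_v(x)=1$, and {\em off} otherwise.

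\medskip
If $f$ is nilpotent with fixed point $\alpha$, then $x\mapsto f(x\oplus\alpha)\oplus\alpha$ has the same class and the same unsigned interaction graph, and it is unate or affine when $f$ is. For unsigned digraphs, we may therefore assume that nilpotent functions fix $0$.

\medskip
Let $K$ be a non-trivial strong digraph, with loop number $d=d(K)$. A map $\phi:V(K)\to\Z/q\Z$ with $\phi(v)=\phi(u)+1$ for every arc $(u,v)$ exists if and only if $q$ divides $d$. For $q=d$ it is unique up to an additive constant, and we call $\phi(v)$ the {\em phase} of $v$. All the walks from $u$ to $v$ have length $\phi(v)-\phi(u)$ modulo $d$, and every large enough integer in this residue class is the length of such a walk. If $d=1$ then $K$ is {\em primitive}.

\medskip
Let $K$ be a strong subgraph of a strong digraph $G$. An {\em ear} of $K$ is a walk $P=p_0,\dots,p_{m+1}$ with $m\geq 0$ and no arc in $K$, whose ends are in $K$ (they may be equal), and whose internal vertices are distinct and outside $K$. An arc outside $K$ with its tail (resp.\ head) in $K$ is the first (resp.\ last) arc of some ear. In particular, $G$ can be built from $K$ by adding ears one at a time. If $K$ is non-trivial, the ear $P$ is {\em neutral} when $\phi(p_{m+1})=\phi(p_0)+m+1$. In that case $d(K\cup P)=d(K)$; otherwise $d(K\cup P)$ is a proper divisor of $d(K)$.

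\begin{definition}
A strong digraph is {\em redundant} if it has non-trivial strong subgraphs $H\subsetneq H'$ with $d(H)=d(H')$; equivalently, if some non-trivial strong subgraph has a neutral ear. Otherwise it is {\em irredundant}.
\end{definition}

A {\em circulation} assigns an integer to each arc so that, at each vertex, the in-coming and out-going values have the same sum. It is {\em balanced} if all its values sum to $0$. For instance, given two walks with the same ends and the same length, their {\em difference}, which counts the occurrences of each arc in the first minus those in the second, is a balanced circulation.

\begin{lemma}\label{lem:circ}
Let $K$ be a strong subgraph, possibly trivial, of a strong digraph $G$. Suppose that $G$ has a balanced circulation $z$ whose values outside $K$ are in $\{-1,0,1\}$ and are not all $0$. Then some non-trivial strong subgraph containing $K$ has a neutral ear.
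\end{lemma}

\begin{proof}
Let $H'$ be a minimal strong subgraph containing $K$ and the support of $z$. Build $H'$ from $K$ by adding ears. Let $P$ be the last one, going from $u$ to $v$ with $\ell$ arcs, and let $H$ be the subgraph to which it is added. The internal vertices of $P$ have in- and out-degree one in $H'$, so $z$ has a constant value $\epsilon$ on $P$, and $\epsilon=\pm1$ by the minimality of $H'$. The values of $z$ on $H$ sum to $-\epsilon\ell\neq 0$, so $H$ is non-trivial. Extend the phase $\phi$ of $H$ arbitrarily to $H'$. Since $z$ is a circulation we have, modulo $d(H)$,
\[
0=\sum_{(a,b)}z(a,b)\big(\phi(b)-\phi(a)\big)=-\epsilon\ell+\epsilon\big(\phi(v)-\phi(u)\big).
\]
Thus $P$ is a neutral ear of $H$.
\end{proof}

We use the bound of Akelbek and Kirkland on the scrambling index \cite{AK09}: {\em in a primitive digraph with $\rho\geq 2$ vertices, any two vertices reach a common vertex by walks of a common length, at most $\lceil((\rho-1)^2+1)/2\rceil$.} This quantity is at most $\rho^2/2$.

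\begin{lemma}\label{lem:scr}
In a non-trivial strong digraph with at most $n$ vertices and loop number $d$, any two vertices with the same phase reach a common vertex by walks of a common length, at most $n^2/(2d)+d$.
\end{lemma}

\begin{proof}
Let $X$ be a smallest phase class, so that $|X|\leq n/d$. Both vertices reach $X$ by walks of the same length, less than $d$. If $|X|=1$ we are done. Otherwise, the digraph on $X$ with an arc for each pair joined by a walk of length $d$ is primitive, so $d|X|^2/2\leq n^2/(2d)$ further steps are enough.
\end{proof}

\section{Boolean nilpotent functions on signed digraphs}\label{sec:signed}

A boolean nilpotent function with $n$ components has class less than $2^n$. We show that an exponential class can be unavoidable. The construction stops a maximal-length shift register at a long run of zeros, much as in the classical construction of de Bruijn sequences. The main point is that the signs leave no way to stop it earlier.

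\begin{theorem}\label{thm:signed}
For every $n\geq 9$ there is a signed digraph $G$ on $n$ vertices, strong if $3$ divides $n$, which admits a boolean nilpotent function, and such that every boolean nilpotent $G$-function has class at least $2^{\lfloor n/3\rfloor-2}$.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Since isolated vertices can be added freely, we assume that $n=3m+6$ with $m\geq 1$, and we set $L=m+3$. By a theorem of Cohen \cite{C90}, in every degree $L\geq 3$ there is a primitive polynomial $X^L+c_1X^{L-1}+\dots+c_L$ over $\mathbb{F}_2$ with $c_1=0$. Note that $c_L=1$. Writing the name of a vertex for its state, we define a boolean function $f^*$ by the following updates, where $a_0$ stands for $b_1$:
\[
\begin{array}{lll}
b_1\leftarrow b_2\land q,\quad & b_i\leftarrow b_{i+1}\oplus c_ib_1\quad(1<i<L),\quad & b_L\leftarrow b_1,\\[1mm]
a_i\leftarrow a_{i-1}, & h_i\leftarrow (r\land a_i)\lor(\overline{r}\land h_i) & (1\leq i\leq m),\\[1mm]
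r\leftarrow h_1\lor\dots\lor h_m,\quad & r'\leftarrow r, & q\leftarrow r\lor r'.
\end{array}
\]
Let $G$ be the signed interaction graph of $f^*$. It is strong and has $n$ vertices. The arcs $(r,h_i)$ are null, and so are the two arcs entering $b_i$ when $1<i<L$ and $c_i=1$. All the other arcs are positive.

\medskip
When $q=1$, the vector $b=(b_1,\dots,b_L)$ is sent to $Mb$, where $M$ is a companion matrix of our polynomial. Thus $M$ permutes the non-zero vectors cyclically. Along the orbits of any affine map $b\mapsto Mb\oplus\beta$, the value $b_1(t+i-1)$ is $b_i(t)$ plus a function of $b_1(t),\dots,b_{i-1}(t)$. Hence
\begin{equation}\label{eq:bij}
b(t)\mapsto\big(b_1(t),\dots,b_1(t+L-1)\big)\quad\text{is a bijection of $\{0,1\}^L$.}
\end{equation}

\begin{claim}
$f^*$ is nilpotent.
\end{claim}

\begin{subproof}
Call a configuration {\em locked} if $r=0$ and $h=0$. It then remains locked, so that $r'$, $q$, $b_1$ and finally all the other vertices become $0$ forever. Suppose that some orbit is never locked. Then $r(t)=0$ implies $h(t)\neq 0$, and so $r(t+1)=1$. It follows that $q(t)=1$ for all $t\geq 2$, and from then on $b$ follows $M$. Whether $b$ is zero or not, (\ref{eq:bij}) shows that $b_1$ is $0$ at $L-1=m+2$ consecutive times. Hence $a=0$ at three consecutive times $t,t+1,t+2$. Choose $s\in\{t,t+1\}$ with $r(s)=1$. Then $h(s+1)=0$, so $r(s+2)=0$ and $h(s+2)=0$, a contradiction.
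\end{subproof}

Now let $f$ be any boolean nilpotent $G$-function. A vertex with a single in-coming arc, which is positive, copies its in-neighbor. A vertex with two null in-coming arcs computes their sum plus a constant. Each of $b_1$ and $q$ computes a conjunction or a disjunction. The vertex $r$ computes a non-decreasing function $R(h)$ which depends on every $h_i$. Finally, setting $r=0$ and $r=1$ in $f_{h_i}$ gives two incomparable non-decreasing functions of $(a_i,h_i)$, and these can only be the two projections (as in \cite[Remark 1]{GR16}). So $h_i$ keeps its state for one value of $r$, and copies $a_i$ for the other. Since $x\mapsto\overline{f(\overline{x})}$ is a $G$-function with the same class, we may assume that $b_1$ computes $b_2\land q$.

\begin{claim}
The fixed point of $f$ has $r=0$, and $f$ updates $r$ and each $h_i$ as $f^*$ does.
\end{claim}

\begin{subproof}
Let $S$ be the set of $i$ such that $h_i$ keeps its state when $r=0$, and let $\overline S$ be its complement. For each $y\in\{0,1\}^m$ with support in $S$ and $R(y)=0$, there is a fixed point with $h=y$: set $r=r'=q=b_1=0$ and $a=0$, and compute $b_L,\dots,b_2$ in this order. As $R(0)=0$, the unique fixed point is the one given by $y=0$. Therefore $R(e_i)=1$ for all $i\in S$. If $R(e_{\overline S})=1$, then the set of configurations with $r=1$ and $h\geq e_{\overline S}$ is invariant and avoids the fixed point, which is impossible. So $R(e_{\overline S})=0$, and $R(h)=\bigvee_{i\in S}h_i$ by monotonicity. Since $R$ depends on every $h_i$, the set $\overline S$ is empty.
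\end{subproof}

When $q=1$, the function $f$ sends $b$ to $Mb\oplus\beta$ for some constant $\beta$. Since $1$ is not an eigenvalue of $M$, this map is conjugate to $M$, and has an orbit $(b(t))_{t\in\Z}$ of period $2^L-1$. Let $w(t)=(b_1(t-1),\dots,b_1(t-m))$. By (\ref{eq:bij}), $w(t)=0$ at most $2^{L-m}=8$ times per period. Hence $w(t)\neq 0$ at $\lceil(2^L-9)/8\rceil=2^m-1$ consecutive times, say for $0\leq t\leq 2^m-2$. Start $f$ with $b=b(0)$, $a=w(0)$, $h\neq 0$ and $r=r'=q=1$. By induction, at each time $t\leq 2^m-1$ we have $b=b(t)$, $a=w(t)$, $h\neq0$ and $r=r'=q=1$. Thus the class of $f$ is at least $2^m$.
\end{proof}

\section{Boolean nilpotent functions on unsigned digraphs}\label{sec:unsigned}

Without prescribed signs, the answer depends on the arithmetic of the cycle lengths.

\begin{theorem}\label{thm:main}
For a digraph $G$ on $n$ vertices, the following statements are equivalent, and they can be tested in polynomial time.
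\begin{enumerate}
\item $G$ admits a unate boolean nilpotent function.
\item $G$ admits a nilpotent and-net of class at most $n^2/2+10n$.
\item Every non-trivial initial strong component of $G$ is redundant.
\end{enumerate}
\end{theorem}

We construct the and-net in Section~\ref{sec:upper}, prove the converse in Section~\ref{sec:obstruction}, and show that the bound is optimal up to its linear term in Section~\ref{sec:lower}.

\subsection{Nilpotent functions on redundant digraphs}\label{sec:upper}

\begin{proposition}\label{pro:sparse}
Every strong digraph with $n$ vertices and more than $n+\log_2 n$ arcs is redundant. Moreover, redundancy can be tested in polynomial time.
\end{proposition}

\begin{proof}
Let $G$ be strong and non-trivial, with $n+k$ arcs. It is obtained from a cycle by adding $k$ ears. If none is neutral, each one divides the loop number by at least two, so $2^k\leq n$. This proves the first assertion. For the second, we may thus assume that $1\leq k\leq\log_2 n$, since a cycle is irredundant. At most $2k$ vertices have in-degree or out-degree greater than one. Cutting $G$ at these vertices splits its arcs into at most $3k$ walks, and each non-trivial strong subgraph is a union of some of them. So we can list the at most $8^k\leq n^3$ non-trivial strong subgraphs and compare their loop numbers.
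\end{proof}

And-nets with a few negative arcs are used in \cite{GR16}, and the last arc of an ear is negated in \cite{BGKR26} to get a unique fixed point. We negate the last arc of a neutral ear. The difficulty is that other cycles may be attached to this ear and block the signal it carries.

\begin{theorem}\label{thm:upper}
Every redundant strong digraph $G$ on $n$ vertices admits a nilpotent and-net with fixed point $0$ and class at most $n^2/2+10n$.
\end{theorem}

\begin{proof}
\setcounter{claim}{0}
Let $H$ be maximal among the non-trivial strong subgraphs of $G$ that have a neutral ear, and let $P=p_0,\dots,p_{m+1}$ be such an ear. We set $w=p_{m+1}$, $d=d(H)$ and $U=V(G)\setminus V(H)$.

\begin{claim}
$P$ is the only ear of $H$.
\end{claim}

\begin{subproof}
Let $Q$ be another ear. Then some arc of $P$ is outside $H\cup Q$. Since $P$ is neutral, $P$ followed by a long closed walk of $H$ has the same ends and the same length as some walk of $H$. Lemma~\ref{lem:circ}, applied to the difference of these two walks with $K=H\cup Q$, contradicts the maximality of $H$.
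\end{subproof}

Consequently, $(p_0,p_1)$ is the only arc outside $H$ with its tail in $H$, and $(p_m,w)$ is the only one with its head in $H$. If $m=0$ then $U$ is empty. Otherwise, the subgraph induced by $U$ has a spanning out-tree $B$ rooted at $p_1$, and $p_1,\dots,p_m$ is the only path from $p_1$ to $p_m$ in this subgraph. In particular, this path is in $B$.

\medskip
Declare positive the arcs of $H$, the arcs of $B$ and, if $m\geq 1$, the arc $(p_0,p_1)$. Declare negative all the other arcs, and let $f$ be the and-net with these signs. Each vertex has a positive in-coming arc, so $f(0)=0$. The only negative arc with its head in $H$ is $(p_m,w)$. In any orbit of $f$:
\begin{equation}\label{eq:back}
\begin{array}{l}
\text{if $v$ is on at time $t$, and a walk of $\ell\leq t$ positive arcs}\\
\text{goes from $u$ to $v$, then $u$ is on at time $t-\ell$.}
\end{array}
\end{equation}

Call {\em inhibitors} the negative arcs with their head in $\{p_1,\dots,p_m\}$, and number them from $1$ to $k$, where possibly $k=0$. If $(y,p_i)$ is an inhibitor, then $y\in U$ and the path of $B$ from $p_1$ to $y$ contains $p_i$. Indeed, otherwise this path avoids $p_i,\dots,p_m$, and it extends through $(y,p_i)$ to a second path from $p_1$ to $p_m$. So the $j$th inhibitor forms a cycle $C_j$ with a path of $B$. Let $\lambda_j$ be the length of $C_j$, and let $\pi_k$ be the product of the first $k$ primes.

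\begin{claim}\label{cl:primes}
$d\geq\pi_k$.
\end{claim}

\begin{subproof}
Fix $i$, and let $K$ be the union of $H$, $P$ and the cycles $C_j$ with $j\neq i$. It is strong, it meets $C_i$, and it does not contain the $i$th inhibitor. If $d(K)$ divides $\lambda_i$, then $C_i$ followed by a long closed walk of $K$ has the same ends and the same length as some closed walk of $K$, and Lemma~\ref{lem:circ} contradicts the maximality of $H$. So $d(K)$ does not divide $\lambda_i$, while it divides $d$ and every $\lambda_j$ with $j\neq i$. Hence there is a prime $q_i$ whose exponent in $\lambda_i$ is smaller than in $d$ and in every other $\lambda_j$. The primes $q_1,\dots,q_k$ are then distinct divisors of $d$.
\end{subproof}

\begin{claim}\label{cl:mu}
For some $\mu$ with $1\leq\mu\leq n^2/(2d)+2n$, the subgraph $H$ has a closed walk of length $\mu$ at $p_0$, and $p_m$ is never on at two distinct times that are congruent modulo $\mu$.
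\end{claim}

\begin{subproof}
Walk $m+1$ steps in $H$ from $p_0$, arriving at $w'$. Since $P$ is neutral, $w$ and $w'$ have the same phase. By Lemma~\ref{lem:scr}, they reach a common vertex in $H$ by walks of the same length, at most $n^2/(2d)+d$. From there, return to $p_0$ in at most $|V(H)|-1\leq n-m-1$ steps. This gives in $H$ a closed walk at $p_0$, of some length $\mu$ as stated, and a walk from $w$ to $p_0$ of length $\mu-m-1$.

Suppose that $p_m$ is on at time $s+j\mu$, with $s\geq 0$ and $j\geq 1$. Follow the walk from $w$ to $p_0$, then the closed walk $j-1$ times, and then $p_0,\dots,p_m$. This is a walk of $j\mu-1$ positive arcs, so $w$ is on at time $s+1$ by (\ref{eq:back}). Since $(p_m,w)$ is negative, $p_m$ is off at time $s$.
\end{subproof}

\begin{claim}\label{cl:trace}
If $p_0$ is on at a time $t\geq kn$, then $p_m$ is on at time $t+m-\sum_{j\in I}\lambda_j$ for some $I\subseteq\{1,\dots,k\}$.
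\end{claim}

\begin{subproof}
Let $1\leq i\leq m$, and suppose that $p_{i-1}$ is on at time $s$. Either $p_i$ is on at time $s+1$, or the tail of some inhibitor $j$ with head $p_i$ is on at time $s$. In the latter case, (\ref{eq:back}) applied along $C_j$ shows that $p_i$ is on at time $s+1-\lambda_j$. We apply this for $i=1,\dots,m$. Each inhibitor is used at most once and $\sum_j\lambda_j\leq kn\leq t$, so all the times involved are non-negative.
\end{subproof}

Suppose that $p_0$ is on at a time $t\geq 2^k\mu+kn$. By (\ref{eq:back}), it is on at the $2^k+1$ times $t-j\mu$ with $0\leq j\leq 2^k$. Two of them give the same set $I$ in Claim~\ref{cl:trace}, and this contradicts Claim~\ref{cl:mu}. So $p_0$ is off from time $2^k\mu+kn$ onwards. Every vertex can be reached from $p_0$ by a path of positive arcs. Thus, by (\ref{eq:back}), $f$ is nilpotent of class at most
\[
2^k\mu+(k+1)n\leq\frac{2^k}{d}\cdot\frac{n^2}{2}+(2^{k+1}+k+1)n
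\leq\frac{n^2}{2}+\Big(2^{k+1}+k+1-\frac{\pi_k-2^k}{2}\Big)n,
\]
where we used $n\geq d\geq\pi_k\geq 2^k$ (Claim~\ref{cl:primes}). The last bracket is equal to $3$, $6$, $10$, $9$ for $k=0,1,2,3$. It is negative for $k\geq 4$, since then $\pi_k\geq 13\cdot 2^k$.
\end{proof}

\subsection{Obstructions on irredundant digraphs}\label{sec:obstruction}

\begin{theorem}\label{thm:obstruction}
Let $G$ be a non-trivial irredundant strong digraph. A boolean $G$-function $f$ is not nilpotent if one of the following conditions holds.
\begin{enumerate}
\item $f$ is unate.
\item $f$ is affine over $\mathbb{F}_2$.
\item At most one vertex of $G$ has in-degree greater than one.
\item $G$ has at most one path from any vertex to any other.
\end{enumerate}
\end{theorem}

In the last two cases, redundancy thus decides the existence of a boolean nilpotent function with no restriction on the function. This generalizes the existence criterion for double-cycles in \cite{GR16}.

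\begin{proof}
\setcounter{claim}{0}
Suppose that $f$ is nilpotent, with $f(0)=0$. Let $T$ be the spanning subgraph of $G$ formed by the arcs $(u,v)$ with $f_v(e_u)=1$. Let $K$ be a non-trivial strong subgraph of $G$, with phase $\phi$. An {\em exit} of $K$ is a walk of $T$ which starts in $K$ and either has length $0$ or begins with an arc outside $K$. We say that $K$ is {\em sealed} if no exit repeats a vertex or comes back to $K$. We denote by $f^K$ the function on $V(K)$ whose component $v$ is obtained from $f_v$ by setting to $0$ all the variables outside $K(v)$.

\begin{claim}\label{cl:sealed}
If $K$ is sealed and the support of $x$ consists of vertices of $K$ of phase $0$, then the orbit of $x$ under $f$, restricted to $V(K)$, is an orbit of $f^K$. In particular, this orbit of $f^K$ reaches $0$.
\end{claim}

\begin{subproof}
We prove at the same time, by induction on $t$, that each vertex which is on at time $t$ is the end of an exit $Q$ whose first vertex $q$ satisfies $\phi(q)+|Q|\equiv t$ modulo $d(K)$. Here $|Q|$ is the length of $Q$. For a vertex of $K$, this just means that its phase is $t$. The property holds for $t=0$. Assume it for $t$, and consider a vertex $v$.

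Suppose first that some arc $(u,v)$ outside $K$ has its tail on at time $t$. Let $W$ be the exit given for $u$, followed by $(u,v)$. We show that no other in-neighbor $u'$ of $v$ is on at time $t$. If there is one and $(u',v)$ is in $K$, then $v$ is in $K$ and has phase $t+1$. So $W$ is a neutral ear of $K$, a contradiction. If $(u',v)$ is outside $K$, define $W'$ from $u'$ in the same way. Neither $W$ nor $W'$ repeats an arc or uses an arc of $K$. Their sets of arcs differ: otherwise $(u,v)$ lies on the exit given for $u'$, hence in $T$, and $W$ is an exit which enters $v$ twice. By the congruences, we can prefix $W$ and $W'$ with walks of $K$ starting from a common vertex so as to make their lengths equal. Lemma~\ref{lem:circ} then shows that $G$ is redundant, a contradiction.

So $v$ is on at time $t+1$ if and only if $(u,v)$ is in $T$. In that case $W$ is the required exit, and $v$ is outside $K$. Hence, if $v$ is in $K$, it is off at time $t+1$. This agrees with $f^K$, because all the vertices of $K(v)$ are off at time $t$.

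Suppose now that there is no such arc $(u,v)$. If $v$ is outside $K$, it is off at time $t+1$. If $v$ is in $K$, its state at time $t+1$ is given by $f^K$. If this state is $1$, then some vertex of $K(v)$ is on at time $t$, so $v$ has phase $t+1$.
\end{subproof}

The next argument is a combinatorial form of the fact that a square matrix with a vector in its tropical kernel is tropically singular (see \cite{RST05}).

\begin{claim}
$T$ is acyclic.
\end{claim}

\begin{subproof}
Otherwise, let $K$ be a non-trivial strong component of $T$ from which no other non-trivial strong component can be reached in $T$. Then $K$ is sealed, and $f^K_v(e_u)=1$ for every arc $(u,v)$ of $K$. Take $r\in V(K)$ of phase $0$. By Claim~\ref{cl:sealed}, the orbit of $e_r$ under $f^K$ reaches $0$. Let $U$ be the set of vertices that are on at some time in this orbit, and let $\tau(u)$ be the last time at which $u\in U$ is on. Let $N$ be the set of vertices $v$ of $K$ such that $K(v)$ meets $U$. We have $U\setminus\{r\}\subseteq N$. If $r\notin N$ then $U\neq V(K)$, so some arc of $K$ leaves $U$. In all cases $|N|\geq|U|$.

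For $v\in N$, let $\sigma(v)=1+\max\{\tau(u):u\in K(v)\cap U\}$. If this maximum is reached by a single vertex $u$, then $v$ is on at time $\sigma(v)$ and never afterwards, so $\tau(v)=\sigma(v)$.

Consider the bipartite graph with a node $u^+$ of level $\tau(u)$ for each $u\in U$, and a node $v^-$ of level $\sigma(v)$ for each $v\in N$. It has an edge $u^+v^-$ for each arc $(u,v)$ of $K$ with $\sigma(v)=\tau(u)+1$, and an edge $v^+v^-$ for each $v\in U\cap N$ with $\sigma(v)=\tau(v)$. Each node $v^-$ has degree at least two. So there are at least $2|N|\geq|U|+|N|$ edges, and hence a cycle. This cycle uses an edge of the first kind, since those of the second kind form a matching. Go round it, and give to an arc $(u,v)$ the value $1$ if its edge is crossed from $u^+$ to $v^-$, the value $-1$ if it is crossed the other way, and $0$ if it is not used. This is a non-zero circulation. It is balanced because the level returns to its initial value. By Lemma~\ref{lem:circ}, applied with a trivial subgraph, $G$ is redundant, a contradiction.
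\end{subproof}

If $f$ is affine then $T=G$, so the second case is settled. For the others, choose for each vertex $v$ a set $S_v\subseteq G(v)$ with $f_v(e_{S_v})=1$. Such a set exists since $f_v$ is not constant, and it is not empty since $f(0)=0$. If $f$ is unate, we take for $S_v$ the set of positive in-neighbors of $v$. Let $K$ be an initial strong component of the digraph with arcs $(u,v)$, $u\in S_v$. Then $K$ is non-trivial and $K(v)=S_v$ for all $v\in V(K)$. So $f^K$ sends the indicator of each phase class to the indicator of the next one. By Claim~\ref{cl:sealed}, $K$ is not sealed. As $T$ is acyclic, it follows that $T$ contains an ear of $K$, going from some vertex $q$ to some vertex $w\neq q$. We get a contradiction in each remaining case.

If $f$ is unate, the last arc of this ear is positive since it is in $T$, and so it belongs to $K$, which is impossible. In the third case, $w$ has in-degree at least two, so every other vertex has a single in-coming arc, which is necessarily in $T$. Then every vertex has an in-coming arc in $T$, and $T$ has a cycle. In the fourth case, the ear and a path of $K$ are two distinct paths from $q$ to $w$.
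\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
And-nets are unate, so the second statement implies the first. A unate nilpotent function induces one on each initial strong component, so the first statement implies the third by Theorem~\ref{thm:obstruction}. Assume the third. Use the and-net of Theorem~\ref{thm:upper} on each non-trivial initial strong component, use the constant $0$ on the trivial ones, and let every other vertex compute the conjunction of its in-neighbors. Each vertex is at some distance $j$ from an initial strong component with at most $n-j$ vertices. It is therefore off from time $(n-j)^2/2+10(n-j)+j\leq n^2/2+10n$ onwards. The algorithm is given by Proposition~\ref{pro:sparse}.
\end{proof}

The logarithm in Proposition~\ref{pro:sparse} cannot be avoided, even with arbitrary functions.

\begin{proposition}
For infinitely many $n$, some strong digraph with $n$ vertices and more than $n+\log_3 n-1$ arcs admits no boolean nilpotent function.
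\end{proposition}

\begin{proof}
For $k\geq 1$, take cycles $C_0,\dots,C_k$, where $C_i$ has length $2^i3^{k-i}$, such that consecutive cycles share one vertex and the others are disjoint. Their union has $n<3^{k+1}$ vertices and $n+k$ arcs. Its non-trivial strong subgraphs are the unions $C_i\cup\dots\cup C_j$, and their loop numbers $2^i3^{k-j}$ are all distinct. So the fourth case of Theorem~\ref{thm:obstruction} applies.
\end{proof}

\subsection{A quadratic lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $n\geq 15$ there is a redundant strong digraph $G$ on $n$ vertices such that every boolean nilpotent $G$-function has class greater than $n^2/2-9n$.
\end{theorem}

\begin{proof}
Let $b=6k+2$ be such that $n-6\leq b\leq n-1$. Let $a=b+1$, and let $c$ be the multiple of $6$ in $\{3k,3k+3\}$. Set $j=n-a$, so that $0\leq j\leq 5<c$. The digraph $G$ consists of a cycle $v_1,\dots,v_a$, the arc $(v_b,v_1)$, and a path from $v_{c-j}$ to $v_1$ with $j$ new internal vertices (an arc if $j=0$). It has three cycles, of lengths $a$, $b$ and $c$. The first two form a primitive strict subgraph, so $G$ is redundant.

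\medskip
Let $f$ be a nilpotent $G$-function with $f(0)=0$. Every vertex other than $v_1$ copies its unique in-neighbor. Let $F$ be the function computed by $v_1$. Each solution $(y_t)_{t>-a}$ of
\[
y_t=F(y_{t-a},y_{t-b},y_{t-c})\qquad(t\geq 1)
\]
gives an orbit of $f$, in which the vertices at distance $i$ from $v_1$ have state $y_{t-i}$ at time $t$. So every solution is eventually $0$. We use this to determine $F$, recalling that $a$, $b$, $c$ are congruent to $3$, $2$, $0$ modulo $6$.

\medskip
Consider the solution with $y_0=1$ and $y_t=0$ for $t<0$, and let $s$ be the last time with $y_s=1$. Then $F(1,0,0)=y_{s+a}=0$. Since $a$ is odd while $b$ and $c$ are even, it follows by induction that $y_t=0$ for all odd $t$. Thus $F(0,1,0)=y_{s+b}=0$. Next, if $F$ is equal to $1$ at $(0,0,1)$, $(0,1,1)$, $(1,0,1)$ or $(1,1,1)$, then the indicator of $6\Z$, $2\Z$, $3\Z$ or $\Z$, respectively, is a solution. So $F$ vanishes at these four points. As it is not constant, the recurrence is
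\[
y_t=y_{t-a}\land y_{t-b}\land\overline{y_{t-c}}.
\]

Let $J=3k-2=b/2-3$, so that $J<c<b-J$. Let $S$ be the union of the integer intervals
\[
S_i=[\,ib-(J-i),\ ib\,],\qquad 0\leq i\leq J.
\]
These intervals are pairwise disjoint and non-adjacent, and only $S_0$ contains non-positive integers. For $t\geq 1$, both $t-b$ and $t-b-1$ are in $S$ if and only if they are in the same interval $S_i$ with $i<J$, that is, if and only if $t\in S$. Furthermore, modulo $b$ the elements of $S$ lie in $[-J,0]$, so no two of them differ by $c$. Hence the indicator of $S$ is a solution, and it has $y_{Jb}=1$. The class of $f$ is therefore greater than
\[
Jb=\frac{b(b-6)}{2}\geq\frac{(n-6)(n-12)}{2}>\frac{n^2}{2}-9n.\qedhere
\]
\end{proof}

When $n\equiv 3$ modulo $6$, this digraph has a primitive spanning strict subgraph. For digraphs with such a subgraph, the bound $n^2-2n+3$ of \cite[Proposition 7]{GR16} thus has the right order, and the exact worst case is $n^2/2+O(n)$ for these values of $n$.

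\section{Conclusion}

A boolean network may need much more than a linear time to converge, even when it is chosen as well as possible for its interaction graph. The worst case is exponential when the signs are prescribed. It is $n^2/2+O(n)$ on the unsigned digraphs that admit a unate nilpotent function, and these are now characterized. Table~\ref{table} collects the results.

\medskip
The following question is the only obstacle to removing the word ``unate'' from Theorem~\ref{thm:main}.

\begin{question}
Does some non-trivial irredundant strong digraph admit a boolean nilpotent function?
\end{question}

Such a digraph would have at most $n+\log_2 n$ arcs. The first ones that escape Theorem~\ref{thm:obstruction} have two vertices of in-degree two, and lead to recurrences of the form $y_t=y_{t-a}y_{t-b}\oplus y_{t-a-c}y_{t-b-c}$. For signed digraphs, it remains to find the best constant in the exponent of Theorem~\ref{thm:signed}, which lies between $1/3$ and $1$.

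\begin{table}[ht]
\centering
\begin{tabular}{|p{5.8cm}|c|c|c|}
\hline
{\bf Digraphs} & {\bf Letters} & {\bf Nilpotent function} & {\bf Worst class}\\\hline\hline
Signed \cite{GR16} & $\geq 4$ & yes & $2$\\\hline
Signed \cite{GR16} & $3$ & yes & $\lfloor\log_2 n\rfloor+2$\\\hline
Signed & $2$ & not always & $2^{\Theta(n)}$\\\hline\hline
Strong and redundant & $2$ & yes & $n^2/2+O(n)$\\\hline
Strong, more than $n+\log_2 n$ arcs & $2$ & yes & $\leq n^2/2+10n$\\\hline
Strong and irredundant & $2$ & none unate or affine & \\\hline
Strong and irredundant, in case 3 or 4 of Theorem~\ref{thm:obstruction} & $2$ & no & \\\hline
\end{tabular}
\caption{\label{table}Existence of nilpotent functions on non-trivial digraphs with $n$ vertices. The last column gives the largest value of the minimum class, among the digraphs that admit a nilpotent function.}
\end{table}

\end{document}
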